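\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\gcode}[1]{\ulcorner #1\urcorner}
\newcommand{\bDelta}{\boldsymbol{\Delta}^1_2}
\newcommand{\dPi}[2]{#1\textnormal{-}\Pi^1_{#2}}
\newcommand{\adm}{L_{\kappa_3^x}[T_2,x]}
\newcommand{\Ox}{\mathcal{O}^{T_2,x}}
\newcommand{\uu}{\mathbf{u}}

\title{A short proof of Zhu's theorem on $M_1^{\#}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhu's equality
$\Game^2(\dPi{{<}\omega^2}{1})=\dPi{{<}u_\omega}{3}$, and hence of
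$M_1^{\#}\equiv_m 0^{2\#}$. The main inclusion comes from one $\bDelta$ game
and one application of the compactness theorem.
\end{abstract}

\section{Introduction}

Kleene's $\mathcal{O}$ computes a member of every nonempty $\Sigma^1_1$ set.
Under $\bDelta$-determinacy, the real that plays this role for $\Sigma^1_3$
sets has three descriptions:
\begin{enumerate}
\item (Inner models) It is $M_1^{\#}$, the least active mouse with a Woodin
cardinal.
\item (Games) It is the complete $\Game^2(\dPi{{<}\omega^2}{1})$ real.
\item (Admissible sets) It is $0^{2\#}$, a fragment of the theory of the least
admissible set containing the Martin--Solovay tree.
\end{enumerate}
Neeman \cite{NeeI,NeeII} shows that the first two are many-one equivalent.
Zhu \cite{Zhu} introduces the third, and links it to the second by proving
\[
\Game^2(\dPi{{<}\omega^2}{1})=\dPi{{<}u_\omega}{3}.
\]
We reprove this equality, with the same hypothesis, uniformity and ordinal
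bounds.

The difficult inclusion is from left to right. Zhu's argument for it has three
stages.
\begin{enumerate}
\item The proof of the Kechris--Woodin transfer theorem \cite{KW} supplies a
real that lies in no countable Turing ideal on which one of a family of Borel
games is undetermined.
\item Such reals receive a countable rank for each tuple of countable
parameters, by the Kunen--Martin theorem. Absoluteness to collapse extensions
turns this rank into a Skolem term.
\item The term is evaluated at uniform indiscernibles. An indiscernibility
argument shows that a real of least value computes a winning strategy.
\end{enumerate}
The versions with ordinal parameters in \cite{ZhuIt,ZhuHOD} take the same
route, and \cite{ZhuIt} writes out the first stage in full.

Our proof needs none of the Kechris--Woodin argument, Turing degrees, the
Kunen--Martin theorem, or forcing. We let a strategy play, alongside its
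ordinary moves, the code of another strategy, which is to replace it if it
loses. Playing a strategy against its own code shows in a few lines that some
strategy cannot be defeated and replaced infinitely often
(Claim~\ref{cl:game}). Each finite sequence of defeats then determines a node
of a wellfounded tree on $u_{n+1}$ (Claim~\ref{cl:tree}). A sequence of least
rank ends in a winning strategy.

The idea of minimizing a rank below $u_\omega$ is Zhu's, and so is the game
used for the easy inclusion. Letting a least counterexample choose the payoff
of a game goes back to Kechris--Solovay \cite{KS} and Kechris--Woodin
\cite{KW}. Our tree is a variant of the Shoenfield tree, with nodes given by
norms of the kind used by Martin--Solovay \cite{MS}. Passing from finite
sequences of reals to nodes through their norms is borrowed from Kunen's proof
of the Kunen--Martin theorem.

Section~\ref{sec:pre} lists what we quote, all of which is also quoted in
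\cite{Zhu}. Beyond basic facts about $L[a]$ and sharps, the equality of
pointclasses uses only Martin's Theorem~\ref{thm:martin}.
Section~\ref{sec:main} contains the proofs.

\section{Background and preliminaries}\label{sec:pre}

\subsection{Games and differences}

Our notation follows \cite{Mos}. We write $\R=\omega^\omega$, and $\X$ is a
space $\omega^k\times\R^l$. Points of $\X$ and finite sequences of reals are
recursively coded as reals. For $C\subseteq\R\times\X$, the set $\Game C$
consists of those $y$ for which Player I has a winning strategy in the game
with payoff $\{r:(r,y)\in C\}$.

For $B\subseteq\beta\times\X$, put $B_y=\{\alpha:(\alpha,y)\in B\}$ and
\[
\Diff B=\{y:\text{the least ordinal not in $B_y$ is odd}\}.
\]
The $\dPi{\omega n}{1}$ sets are the sets $\Diff B$ with
$B\subseteq\omega n\times\X$ in $\Pi^1_1$. Their union over $n<\omega$ is
$\dPi{{<}\omega^2}{1}$.

\subsection{Sharp codes}

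We work in ZFC with $\bDelta$-determinacy. Every real then has a sharp
\cite{Har}, and the relation $b=a^{\#}$ is $\Pi^1_2$. Let $u_1<u_2<\cdots$ be
the uniform indiscernibles and $u_\omega=\sup_m u_m$. For every real $a$ and
every $m\geq1$ we have $L_{u_m}[a]\prec L[a]$.

Let $\WO_1$ be the usual set of codes for countable ordinals. For $m\geq 1$, a
member of $\WO_{m+1}$ is a pair $w=\langle\gcode{\tau},a^{\#}\rangle$, where
$\tau$ is an ordinal-valued Skolem term, and it codes
$|w|=\tau^{L[a]}(a,u_1,\dots,u_m)$. We arrange that the level of a code can be
read from it. The set $\WO_m$ is $\Pi^1_2$ and codes exactly the ordinals below
$u_m$. Comparison and parity of coded ordinals are $\Delta^1_3$. A subset of
$u_\omega\times\X$ is called $\Sigma^1_3$ or $\Pi^1_3$ if the corresponding set
of codes is.

For any formula $\theta$, the set
\begin{equation}\label{eq:sigma}
\{(\alpha,y)\in u_\omega\times\X:\exists c\in\R\ \
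L[y,c]\models\theta(y,c,\alpha,u_1,\dots,u_m)\}
\end{equation}
is $\Sigma^1_3$. Indeed, when $\alpha=|w|$, the truth value of the statement
after $\exists c$ is read recursively from $(y,c,w)^{\#}$.

Let $\Gamma_n$ be the class of sets $\{y:L[y]\models\varphi(y,u_1,\dots,u_n)\}$,
where $\varphi$ is a formula of set theory.

\begin{theorem}[Martin \cite{Mar}]\label{thm:martin}
$\Game(\dPi{\omega n}{1})\subseteq\Gamma_n\subseteq\Game(\dPi{\omega(n+1)}{1})$,
with effective translations between definitions.
\end{theorem}

\subsection{Q-theory and $M_1^{\#}$}

This subsection is needed only for Theorem~\ref{thm:sharp}. Let $T_2$ be the
Martin--Solovay tree on $\omega\times u_\omega$ \cite{MS}, and let $\adm$ be
the least admissible set containing $T_2$ and the real $x$.

\begin{theorem}[Becker--Kechris \cite{BK}, Kechris--Martin \cite{KM}]
\label{thm:bkm}
The $\Pi^1_3$ subsets of $u_\omega\times\R$ are exactly the sets
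$\{(\alpha,x):\adm\models\varphi(T_2,x,\alpha)\}$ with $\varphi$ a $\Sigma_1$
formula. The translations in both directions are effective.
\end{theorem}

By a theorem of Woodin, $M_1^{\#}(x)$ exists for every real $x$ (see
\cite{MSW}). As usual it is identified with the real coding its theory. Let
$(A_e)_{e<\omega}$ be the natural effective list of the
$\Game^2(\dPi{{<}\omega^2}{1})$ subsets of $\R$.

\begin{theorem}[Neeman \cite{NeeI,NeeII}]\label{thm:neeman}
$M_1^{\#}(x)\equiv_m\{e:x\in A_e\}$, by reductions that do not depend on $x$.
\end{theorem}

\section{The equivalence of $x^{2\#}$ and $M_1^{\#}(x)$}\label{sec:main}

\begin{definition}
Let $\beta<u_\omega$. A subset of $\X$ is $\dPi{\beta}{3}(x)$ if it equals
$\Diff B$ for some $\Pi^1_3(x)$ set $B\subseteq\beta\times\X$. The class
$\dPi{{<}u_\omega}{3}(x)$ is the union of these classes, or equivalently of the
classes $\dPi{u_m}{3}(x)$.
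\end{definition}

We begin with the easy inclusion, in a form that also fits the definition of
$x^{2\#}$.

\begin{lemma}\label{lem:easy}
Let $m\geq1$, and let $P,Q\subseteq u_m\times\X$ be $\Sigma^1_3$. Then
\[
A=\{y:\exists\alpha\in P_y\ \forall\beta<\alpha\ (\beta\notin Q_y)\}
\]
is $\Game^2(\dPi{\omega m}{1})$, effectively in the definitions of $P$ and $Q$.
In particular, $\dPi{u_m}{3}\subseteq\Game^2(\dPi{\omega m}{1})$.
\end{lemma}

\begin{proof}
Take a $\Pi^1_2$ relation $P'$ such that $\exists a\,P'(w,a,y)$ holds iff
$w\in\WO_m$ and $|w|\in P_y$. Take $Q'$ likewise for $Q$. Let I play $(w,a)$
and II play $(w',a')$, and let I win iff
\[
P'(w,a,y)\ \wedge\ \bigl(Q'(w',a',y)\to|w|\leq|w'|\bigr).
\]
If $y\in A$, then I wins by playing a code and a witness for $\min P_y$. If
$y\notin A$, then either $P_y$ is empty or $\min Q_y<\min P_y$. In the first
case I always loses. In the second, II wins by playing a code and a witness for
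$\min Q_y$. By Shoenfield absoluteness the payoff is in $\Gamma_{m-1}$, so
Theorem~\ref{thm:martin} applies.

To obtain $A=\Diff B$, let $Q=(u_m\times\X)\setminus B$, and let $P$ consist of
the pairs in $Q$ whose ordinal is odd.
\end{proof}

\begin{lemma}\label{lem:hard}
Let $A\subseteq\X$ be $\Game^2(\dPi{\omega n}{1})$. From its definition one
effectively obtains a $\Sigma^1_3$ set $S\subseteq u_{n+2}\times\X$ such that
every $S_y$ is nonempty and
\[
y\in A\iff\min S_y\text{ is odd}.
\]
In particular, $A$ is $\dPi{u_{n+2}}{3}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:martin} there is a formula $\varphi$ such that $y\in A$ iff
I has a winning strategy in the game with payoff
$\{r:L[y,r]\models\varphi(y,r,u_1,\dots,u_n)\}$. Fix $y$.

An \emph{index} is a tuple of ordinals $s=(\xi_1,\dots,\xi_n,\eta)$ in which
$\eta$ is a limit ordinal above $\omega,\xi_1,\dots,\xi_n$. We wellorder
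indices by comparing $\eta$ first and the rest lexicographically. Let $G_s$ be
the game in which I wins the run $r$ iff
\[
L_\eta[y,r]\models\varphi(y,r,\xi_1,\dots,\xi_n).
\]
Put $\uu=(u_1,\dots,u_{n+1})$. Then $y\in A$ iff I has a winning strategy in
$G_{\uu}$.

In a \emph{game with messages}, every move is a pair of integers. The first
coordinates form an ordinary run. The second coordinates of a player's moves
form a real, that player's \emph{message}. Fix a recursive coding of all
strategies for this format, so that every real $z$ is a strategy for exactly
one player, its \emph{owner}. Given $z$ and $v$, let the owner follow $z$,
while the opponent plays $v$ on the first coordinates and \emph{sends $z$
itself as message}. Write $z*v$ for the resulting ordinary run and $z\cdot v$
for the owner's message.

A finite or infinite sequence of reals $c=(z,v_0,v_1,\dots)$ determines
strategies $z_0=z$ and $z_{j+1}=z_j\cdot v_j$. Call $c$ an \emph{$s$-chain from
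$z$} if, for each $v_j$ in $c$, the owner of $z_j$ loses the run $z_j*v_j$ of
$G_s$. The initial segment $c_k=(z,v_0,\dots,v_{k-1})$ has \emph{length} $k$
and \emph{last strategy} $z_k$.

\begin{claim}\label{cl:game}
There is a real $z$ such that for no countable index $s$ is there an infinite
$s$-chain from $z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:game}]
Suppose not. For each real $z$, let $s(z)$ be the least index $s$ for which
there is an infinite $s$-chain from $z$. It is countable. Consider the
following game with messages, where $a$ and $b$ are the two messages.
\begin{enumerate}
\item If $s(a)\neq s(b)$, the player whose message has the larger index wins.
\item If $s(a)=s(b)=s$, the winner of the ordinary run in $G_s$ wins.
\end{enumerate}
This game is $\Delta^1_2(y)$. To see this, code a countable index by a
wellordering of $\omega$ with $n$ marked points. Winning a run of $G_s$ is
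$\Delta^1_1$ in $y$, the run and a code of $s$, so the existence of an infinite
$s$-chain from $z$ is $\Sigma^1_1$ in $y$, $z$ and the code. Smaller indices
are coded by marking the same wellordering or an initial segment of it. Hence
``$w$ codes $s(z)$'' is $\Delta^1_2(y)$. As $s(z)$ is always defined, the
payoff sets of both players are $\Sigma^1_2(y)$.

Let $z$ be a winning strategy for one of the players. Put $s=s(z)$ and take an
infinite $s$-chain $(z,v_0,v_1,\dots)$. Let the opponent play $v_0$ with
message $z$. The owner's message is $z_1$, and $(z_1,v_1,v_2,\dots)$ is an
infinite $s$-chain, so $s(z_1)\leq s$. If $s(z_1)<s$, the owner loses by the
first rule. If $s(z_1)=s$, the owner loses by the second, since he loses
$z*v_0$ in $G_s$. This is a contradiction.
\end{proof}

We next attach a tree to each real $z$. Add constants
$\dot y,\dot z,\dot v_0,\dot v_1,\dots$ and $\dot\xi_1,\dots,\dot\xi_n$ to the
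language of set theory, and write
$\dot c_k=(\dot z,\dot v_0,\dots,\dot v_{k-1})$. Let $\Phi_k$ be the theory
consisting of ZFC, the sentences specifying each digit of $\dot y$ and $\dot z$
to be that of $y$ and $z$, and the sentence
\begin{equation}\label{eq:chain}
\text{``$\dot c_k$ is a $(\dot\xi_1,\dots,\dot\xi_n,\Ord)$-chain''.}
\end{equation}
Here $\Ord$ indicates that $L[\dot y,r]$ takes the place of $L_\eta[y,r]$, and
the sentence includes that the constants in it denote reals and ordinals as
appropriate. In a transitive model of ZFC of height $\eta$, \eqref{eq:chain}
says that $c_k$ is a $(\xi_1,\dots,\xi_n,\eta)$-chain. Note that
$\Phi_{k+1}\vdash\Phi_k$.

For each $j$ and each formula $\psi$, form the term
\[
\text{the least ordinal $\alpha$ with }
L[\dot y,\dot c_j]\models\psi(\alpha,\dot y,\dot c_j,\dot\xi_1,\dots,\dot\xi_n),
\]
with value $0$ if there is none. List these terms recursively as
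$t_0,t_1,\dots$, so that $t_i$ has $j\leq i$. Let $K(y,z)$ be the set of finite
sequences $(\alpha_i)_{i<k}$ of ordinals below $u_{n+1}$ such that
\begin{equation}\label{eq:node}
\Phi_k\cup\{\,t_i\leq t_l: i,l<k,\ \alpha_i\leq\alpha_l\,\}
\end{equation}
is consistent. This set is closed under initial segments.

\begin{claim}\label{cl:tree}
If $z$ is as in Claim~\ref{cl:game}, then $K(y,z)$ is wellfounded.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tree}]
Suppose that $(\alpha_i)_{i<\omega}$ is a branch. By compactness, some model
$N$ satisfies \eqref{eq:node} for all $k$. Let $X=\{t_i^N:i<\omega\}$. Since
$t_l^N<t_i^N$ implies $\alpha_l<\alpha_i$, the set $X$ is wellordered, of some
countable type $\eta$. It contains each $\dot\xi_i^N$. Let $\xi_i$ be the
position of $\dot\xi_i^N$ in $X$.

Let $N_j=L[\dot y,\dot c_j]^N$. Let $H_j$ be the set of elements definable in
$N_j$ from $\dot y^N$, $\dot c_j^N$ and members of $X$. The canonical
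wellordering of $N_j$ gives $H_j\prec N_j$. Moreover, the ordinals of $H_j$ are
exactly the members of $X$. Indeed, for all large $l$, the class $N_j$, the
real $\dot c_j^N$ and any given finitely many members of $X$ are definable in
$N_l$ from $\dot y^N$, $\dot c_l^N$ and the $\dot\xi_i^N$. So every ordinal of
$H_j$ is definable in this way, and is therefore some $t_i^N$.

It follows that $H_j$ is wellfounded. Its transitive collapse is a model of ZFC
of height $\eta$, in which $\dot y,\dot z,\dot\xi_i$ denote $y,z,\xi_i$. For
$i<j$, the constant $\dot v_i$ denotes the real $v_i$ given by $v_i(p)=q$ iff
$N\models\dot v_i(p)=q$. None of these values depends on $j$. The sentence
\eqref{eq:chain} for $k=j$ is absolute between $N$ and $N_j$, so it holds in
the collapse. Thus $(z,v_0,v_1,\dots)$ is an infinite
$(\xi_1,\dots,\xi_n,\eta)$-chain, contrary to the choice of $z$.
\end{proof}

Let $c$ be a $\uu$-chain from $z$ of length $k$. With $\dot\xi_i$ read as
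$u_i$, the structure $L_{u_{n+1}}[y,c]$ is a model of $\Phi_k$. So the values
of $t_0,\dots,t_{k-1}$ in it form a node $\nu(c)$ of $K(y,z)$. The value of
$t_i$ depends only on $c_i$. Hence a proper extension of the chain gives a
proper extension of the node.

Call $c$ \emph{ranked} if it is a finite $\uu$-chain from some $z$ for which
$K(y,z)$ is wellfounded. In that case put
\[
\|c\|=2\cdot\operatorname{rank}_{K(y,z)}(\nu(c))+
\begin{cases}
1&\text{if I owns the last strategy of $c$,}\\
0&\text{if II does.}
\end{cases}
\]
Let $S_y=\{\|c\|:c\text{ is ranked}\}$. By the two claims, some chain of length
$0$ is ranked, so $S_y\neq\emptyset$.

Consistency of \eqref{eq:node} is arithmetical in $y$, $z$ and the order
pattern of the $\alpha_i$. Wellfoundedness and ranks of trees are absolute.
Therefore ``$c$ is ranked and $\|c\|=\alpha$'' has the form
\[
L[y,c]\models\theta(y,c,\alpha,u_1,\dots,u_{n+1}),
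\]
where $\theta$ is obtained effectively from $\varphi$ and $n$. Since
$L_{u_{n+2}}[y,c]\prec L[y,c]$, we get $\|c\|<u_{n+2}$. The set
$S=\{(\alpha,y):\alpha\in S_y\}$ has the form \eqref{eq:sigma}, so it is
$\Sigma^1_3$.

Finally, take a ranked $c$ with $\|c\|=\min S_y$, and let $z'$ be its last
strategy. If the owner of $z'$ lost some run $z'*v$ of $G_{\uu}$, then
$c^\frown v$ would be ranked and $\|c^\frown v\|<\|c\|$. So the owner wins
every run $z'*v$. That is, following $z'$ while pretending that the opponent's
message is $z'$ is a winning strategy in $G_{\uu}$. Hence $y\in A$ iff I owns
$z'$, iff $\min S_y$ is odd. In other words,
$A=\Diff\bigl((u_{n+2}\times\X)\setminus S\bigr)$.
\end{proof}

\begin{theorem}[Zhu]\label{thm:equal}
Assume $\bDelta$-determinacy. For every real $x$,
\[
\Game^2(\dPi{{<}\omega^2}{1}(x))=\dPi{{<}u_\omega}{3}(x).
\]
The translations between definitions are effective and do not depend on $x$.
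\end{theorem}

\begin{proof}
A set in either class is the section at $x$ of a subset of $\R\times\X$ in the
corresponding lightface class. (On the right, close a $\Sigma^1_3$ set of codes
for the complement of $B$ under the $\Delta^1_3$ relation $|w|=|w'|$.) Apply
Lemmas~\ref{lem:easy} and~\ref{lem:hard} to $\R\times\X$ and take sections.
\end{proof}

\begin{definition}[\cite{Zhu}]
Let $\varphi,\psi$ range over $\Sigma_1$ formulas, and read $u_0$ as $\omega$.
The set $\Ox$ consists of the pairs $(\gcode{\varphi},\alpha)$ with
$\alpha<u_\omega$ and $\adm\models\varphi(T_2,x,\alpha)$. The real $x^{2\#}$
consists of the triples $(m,\gcode{\varphi},\gcode{\psi})$ such that
\[
\exists\alpha<u_m\ \bigl((\gcode{\varphi},\alpha)\notin\Ox\ \wedge\
\forall\beta<\alpha\ (\gcode{\psi},\beta)\in\Ox\bigr).
\]
\end{definition}

\begin{theorem}[Zhu]\label{thm:sharp}
Assume $\bDelta$-determinacy. Then $x^{2\#}\equiv_m M_1^{\#}(x)$ for every real
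$x$, by reductions that do not depend on $x$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:neeman}, it suffices to compare $x^{2\#}$ with
$\{e:x\in A_e\}$.

Given $(m,\gcode{\varphi},\gcode{\psi})$, let
$P=\{(\alpha,x):\alpha<u_m,\ (\gcode{\varphi},\alpha)\notin\Ox\}$, and define
$Q$ in the same way from $\psi$. By Theorem~\ref{thm:bkm}, these are
$\Sigma^1_3$ subsets of $u_{m+1}\times\R$. Lemma~\ref{lem:easy} yields an $e$
such that, for all $x$,
\begin{equation}\label{eq:red}
(m,\gcode{\varphi},\gcode{\psi})\in x^{2\#}\iff x\in A_e.
\end{equation}
Conversely, given $e$, Lemma~\ref{lem:hard} yields $m$ and a $\Sigma^1_3$ set
$S\subseteq u_m\times\R$ such that $x\in A_e$ iff $\min S_x$ is odd. By
Theorem~\ref{thm:bkm}, choose $\psi$ defining the complement of $S$, and
$\varphi$ defining the complement of
$\{(\alpha,x)\in S:\alpha\text{ is odd}\}$. Then \eqref{eq:red} holds again.
Both constructions are effective.
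\end{proof}

The proof of Lemma~\ref{lem:hard} did not assume that $G_{\uu}$ is determined.
It produced a winning strategy for one of the players, for every $y$. So it
also reproves the theorem of Kechris--Woodin \cite{KW} that
$\bDelta$-determinacy implies
$\Game({<}\omega^2\textnormal{-}\boldsymbol{\Pi}^1_1)$-determinacy.

\end{document}
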